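\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
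\newtheorem{conv}[lem]{Convention}

\begin{document}
\title[Semistable components]{Semistable components of the global nilpotent cone via induced orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D, 14H, 17B}

\begin{abstract}
Let $X$ be a smooth projective complex curve of positive genus and let $G$ be a connected reductive group. We determine which irreducible components of the global nilpotent cone contain a semistable $G$-Higgs bundle and, in genus at least two, which contain a stable one. The answer is a finite list of linear inequalities, indexed by the ways of obtaining the generic Higgs field by Lusztig--Spaltenstein induction. This extends a theorem of Bozec from ${\rm GL}_n$ to all $G$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Let $X$ be a smooth connected projective curve of genus $g\ge1$ with canonical bundle $K$, and let $G$ be a connected reductive group. A Higgs bundle is a $G$-torsor $E$ on $X$ with a section $\phi$ of $\fg_E\otimes K$. The Higgs bundles with nilpotent $\phi$ form the \emph{global nilpotent cone} $\N$, the zero fibre of the Hitchin map.

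We need some terminology. An irreducible component of $\N$ is \emph{semistable} if it contains a semistable Higgs bundle, and \emph{stable} if it contains a stable one. Its \emph{type} is the nilpotent orbit in which its generic Higgs field takes its generic value. The stack $\N$ usually has infinitely many components of a given topological type, and only the semistable ones are seen by Hitchin's moduli space.

The study of $\N$ goes back to Laumon \cite{La}, Faltings \cite{Fa} and Ginzburg \cite{Gi}, who proved that it is Lagrangian. Beilinson and Drinfeld \cite[2.10]{BD} described its components implicitly by means of the Jacobson--Morozov filtration. Their description does not involve stability, which leaves the following.

\begin{problem}
Decide which irreducible components of $\N$ are semistable, and which are stable.
\end{problem}

For ${\rm GL}_n$ and $g\ge2$ the semistable components were found by Bozec \cite{Bo}. He showed that it is enough to test the subsheaves built from the kernels and images of the powers of $\phi$. His proof compares a list of the components with the list of semistable types of chains in \cite{BGGH}. For general $G$ the components of regular type are understood, see \cite{BD} and \cite{FR}, and Seroux \cite{Se} has recently taken up the count of semistable components starting from these. We know of no earlier criterion that applies to all groups and all types.

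We give such a criterion here. The role of kernels and images is played by the parabolic subalgebras from which $\phi$ is induced in the sense of \cite{LS}. There are finitely many of them. We prove that the Harder--Narasimhan reduction of the generic point of a component is always one of them, and we compute their degrees. In contrast with ${\rm GL}_n$, these subalgebras can be permuted by monodromy along $X$. Only the fixed ones give inequalities.

The proof needs no list of components. We join the Jacobson--Morozov filtration to the Harder--Narasimhan filtration by a path of filtrations. At the generic point of a component, the cohomology of the deformation complex is constant along this path. From this we deduce that a surjectivity property, which is easy at the start of the path, persists to its end.

Section 3 defines the numerical invariants of a component and states the results.

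Section 4 proves them, assuming three statements established afterwards. Section 4.1 sets up the filtrations, 4.2 treats their deformations, and 4.3 contains the constancy argument. The pieces are assembled in 4.4.

Section 5 constructs the path. Section 6 deals with reductions of degree zero, as required for stability. Section 7 computes the degrees and works out examples, including all components for $G_2$.

Our criterion decides the question for any given component from its invariants. We do not enumerate the invariants that occur.

\subsection*{Acknowledgements}
The shape of the criterion comes from \cite{Bo}. Varying a stability parameter and estimating Euler characteristics at the walls is the method used for chains in \cite{BGGH}. Defining filtrations by a convex optimisation goes back to Kempf \cite{Ke} and Behrend \cite{Be}, see also \cite{Co}. Numerical invariants that combine Kempf's instability with that of Harder and Narasimhan occur in the theory of gauged maps \cite{GSW}, \cite{HLH}. Our use of Lemma \ref{L:jm} is modelled on the argument of Ramanan and Ramanathan \cite{RR}.

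\section{Notations and Conventions}

\noindent
$X,K$ are as above. We fix a theta characteristic $K^{1/2}$.

\smallskip\noindent
$G,\fg$ are a connected reductive group and its Lie algebra. For standard facts on nilpotent orbits see \cite{CM}.

\smallskip\noindent
$Q,\fq,\fu$ denote a parabolic subgroup, its Lie algebra and the Lie algebra of its unipotent radical. Maximal parabolics are understood to be proper.

\smallskip\noindent
$Z$ is an irreducible component of $\N$ with its reduced structure.

\smallskip\noindent
$\Omega$ is an algebraically closed extension of $\C$ over which there is a point of $Z$ lying over the generic point. We call this Higgs bundle $(E,\phi)$ \emph{the generic point of $Z$}, and write $X$ also for $X_\Omega$. We may take $\Omega$ abstractly isomorphic to $\C$.

\smallskip\noindent
$\kappa$ is the function field of $X_\Omega$. For sheaves on $X$, \emph{generically} means over $\kappa$. The torsor $E$ is trivial over $\kappa$ by \cite{St}, so its automorphism group $G_\kappa$ is split. We also trivialise $K$ over $\kappa$.

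\smallskip
A \emph{reduction} of $(E,\phi)$ is a reduction of $E$ to some $Q$ such that $\phi$ lies in $\fq_E\otimes K$. Equivalently, it is a parabolic subalgebra of the generic fibre of $\fg_E$ that contains $\phi$. Its \emph{degree} is $\deg\fu_E$. The Higgs bundle is \emph{semistable} (resp.\ \emph{stable}) if all its reductions to maximal parabolics have degree $\le0$ (resp.\ $<0$). These conditions are open, so they can be tested at the generic point of $Z$.

We use the following results.

\smallskip\noindent
(A) Every Higgs bundle has a unique \emph{Harder--Narasimhan reduction} \cite{DP}. It is characterised by two properties: the associated Higgs bundle for the Levi quotient is semistable, and each nontrivial character of $Q$ that is a nonnegative combination of simple roots has positive degree.

\smallskip\noindent
(B) If $(E,\phi)$ is semistable, then every subsheaf of $\fg_E$ preserved by $\ad\phi$ has degree $\le0$. See \cite{AB}, \cite{DP}.

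\smallskip\noindent
(C) A vector bundle of rank $r>0$ and slope $\mu$ on $X$ has a line subbundle of degree at least $\mu-g(r-1)/r$ \cite{MS}. In particular, since $g\ge1$, a nonzero bundle of Euler characteristic zero has a line subbundle of degree $\ge0$.

\smallskip\noindent
(D) If $G$ is semisimple and $g\ge2$, then $\dim Z=(g-1)\dim G$ \cite{Gi}.

\section{The Main Results}

Fix a nilpotent element $e\in\fg$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $h=0$ if $e=0$. Let $G_e$ be the centraliser of $e$ and put $A=\pi_0(G_e)$.

\begin{defn}
A parabolic subalgebra $\fq$ \emph{induces} $e$ if $e\in\fq$ and $\fu\subseteq[\fq,e]$. The set of such $\fq$ is denoted $I(e)$. A reduction of $(E,\phi)$ \emph{induces} $\phi$ if its generic fibre does.
\end{defn}

Let $O$ be the orbit of the image of $e$ in $\fq/\fu$. The condition says that $Q\cdot e$ is open in the preimage $O+\fu$ of $O$. Thus $G\cdot e$ is the orbit induced from $O$, and $I(e)=\{\fg\}$ exactly when $e$ is rigid, see \cite{LS}.

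\begin{lem}
\label{L:finite}
Every $\fq\in I(e)$ contains $\fg_e$ and $h$. The set $I(e)$ is finite, and $G_e$ acts on it through $A$.
\end{lem}

\begin{proof}
For an invariant nondegenerate form, $\fg_e=[\fg,e]^\perp\subseteq\fu^\perp=\fq$. The Jacobson--Morozov theorem in $\fq/\fu$, together with $\fu\subseteq[\fq,e]$, gives $y\in\fq$ with $[y,e]=2e$. Then $h\in y+\fg_e\subseteq\fq$. There are finitely many pairs $(Q,O)$ up to conjugacy, and $Q$ has at most one open orbit in $O+\fu$. So $G_e$ has finitely many orbits on $I(e)$. Its identity component acts trivially.
\end{proof}

\begin{theo}
\label{MT:hn}
Let $(E,\phi)$ be the generic point of an irreducible component of $\N$.

\noindent
{\rm(i)} The Harder--Narasimhan reduction of $(E,\phi)$ induces $\phi$.

\noindent
{\rm(ii)} If $g\ge2$ and $(E,\phi)$ is semistable, then every reduction of degree zero to a maximal parabolic induces $\phi$.
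\end{theo}

To turn this into inequalities we introduce some invariants. Let $\fg=\bigoplus\fg(i)$ be the grading by $\ad h$. Let $P$ and $L$ be the connected subgroups with Lie algebras $\fg(\ge0)$ and $\fg(0)$, and put
\[
V=\fg(2),\qquad Y=\fg(\ge2).
\]
The orbit $L\cdot e=L/H$ is open in $V$, and its preimage in $Y$ is $P\cdot e=P/G_e$. We have $\pi_0(H)=A$. For a subgroup $\Gamma\subseteq A$ write $H_\Gamma$ and $G_{e,\Gamma}$ for its preimages in $H$ and $G_e$. Let $V_\Gamma$ be the smooth locus of the normalisation of $V$ in $L/H_\Gamma$. Then $Y_\Gamma=Y\times_VV_\Gamma$ is a smooth $P$-variety with open orbit $P/G_{e,\Gamma}$. Homotopy invariance identifies the equivariant Picard groups $\Pic^P(Y_\Gamma)$ and $\Pic^L(V_\Gamma)$.

Suppose that $\Gamma$ fixes $\fq\in I(e)$. The map $P/G_{e,\Gamma}\to G/Q$ extends to $Y_\Gamma$ away from a closed subset of codimension at least two. The pullback of the line bundle with fibre $\det\fu$ therefore defines a class
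\[
\omega_\fq\in\Pic^L(V_\Gamma).
\]
None of this depends on $X$.

Now let $Z$ have type $G\cdot e$ and generic point $(E,\phi)$. The Jacobson--Morozov filtration of $\phi$ over $\kappa$ gives a reduction $E_P$ with $\phi\in H^0(Y_{E_P}\otimes K)$. View $h$ as a central cocharacter of $L$, and extend the torsor $(E_P,K^{1/2})$ along
\[
P\times\gm\to L,\qquad (p,s)\mapsto\bar p\,h(s).
\]
Modulo $\fg(\ge3)$, the field $\phi$ is a section of the resulting bundle with fibre $V$. We obtain a map $X\to[V/L]$ whose restriction to $\kappa$ is an $H$-torsor. A connected component of the associated $A$-torsor is a $\Gamma$-torsor for some $\Gamma\subseteq A$, the \emph{monodromy group} of $Z$. By Lemma \ref{L:avoid} below, this component determines a lift $X\to[V_\Gamma/L]$. Taking degrees of pullbacks gives the \emph{degree} of $Z$,
\[
d:\Pic^L(V_\Gamma)\to\Z.
\]
The pair $(\Gamma,d)$ is well defined up to conjugation by $A$.

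\begin{theo}
\label{MT:main}
Let $Z$ be a component of type $G\cdot e$, monodromy group $\Gamma$ and degree $d$. Then $Z$ is semistable if and only if
\[
d(\omega_\fq)\le(g-1)\tr(\ad h|_\fu)
\]
for every maximal parabolic $\fq\in I(e)$ fixed by $\Gamma$. If $g\ge2$, then $Z$ is stable if and only if all these inequalities are strict.
\end{theo}

The second assertion fails for $g=1$, as the component $\phi=0$ for ${\rm SL}_2$ shows.

When $\Gamma=A$ the terms are elementary. The group $\Pic^L(V)$ is the character group of $L$, and $d$ is the degree of the $L$-torsor above. Write the Pl\"ucker coordinates of $p\cdot\fu$ as a polynomial vector $\Delta(y)$ in $y=p\cdot e$ with coprime entries. Then $\omega_\fq$ is the character with $p\cdot\Delta(y)=\omega_\fq(p)\Delta(p\cdot y)$.

As a special case of the theorem we have:

\begin{cor}
\label{MT:cor}
Every component whose type is a rigid orbit is semistable. It is stable if $g\ge2$.
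\end{cor}

The same method describes the limit of the generic point under scaling of $\phi$. For ${\rm GL}_n$ compare \cite[\S3]{Bo}.

\begin{theo}
\label{MT:limit}
Let $Z$ be a semistable component of type $G\cdot e$ with generic point $(E,\phi)$. There is a rational cocharacter $\zeta$, with parabolic subgroup $P_\zeta$ and grading $\fg=\bigoplus\fg_w$, having the following properties.

\noindent
{\rm(i)} The group $P_\zeta$ has a dense orbit in $\fg_{\ge1}$, and this orbit lies in $G\cdot e$.

\noindent
{\rm(ii)} There is a reduction of $E$ to $P_\zeta$ for which $\phi$ takes values in $\fg_{\ge1}$ and the associated graded Higgs bundle is semistable. This graded bundle represents $\lim_{s\to\infty}(E,s\phi)$.
\end{theo}

\section{The Proof}

The cone $\N$ is the pullback of the cone for $G_{\rm ad}$ along the smooth morphism ${\rm Bun}_G\to{\rm Bun}_{G_{\rm ad}}$. So generic points of components map to generic points of components. Reductions and their degrees are the same for the two groups. It is thus enough to prove Theorems \ref{MT:hn} and \ref{MT:limit} for $G_{\rm ad}$.

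\begin{conv}
Until the end of \S6, except in the proof of Theorem \ref{MT:main}, the group $G$ is adjoint and $(\ ,\ )$ is the Killing form.
\end{conv}

\subsection{Filtrations and their complexes}

Let $(E,\phi)$ be a nilpotent Higgs bundle. Let $\xi$ be a real cocharacter of a split maximal torus of $G_\kappa$. For $w\in\R$, let $F_\xi^w\subseteq\fg_E$ be the subbundle whose generic fibre is the sum of the weight spaces of weight $\ge w$. A \emph{filtration} is a family $F=(F^w)$ of this form. Thus $F^0$ is a parabolic reduction of $E$, its nilradical is $F^{>0}$, and $(F^w)^\perp=F^{>-w}$. Any two filtrations come from a common torus, because two parabolic subgroups of $G_\kappa$ share a split maximal torus. Put
\[
\gr^w=F^w/F^{>w},\qquad \deg F=\sum_ww\deg\gr^w,\qquad |F|^2=(\xi,\xi).
\]
The sum of the $\gr^w$ is the adjoint bundle of a $G$-torsor $\gr E$.

We call $F$ \emph{adapted} if $\phi$ lies in $F^1\otimes K$, and then write $\phi_1$ for its image in $\gr^1\otimes K$. An adapted $F$ filters the complex
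\[
C=[\fg_E\xrightarrow{\ad\phi}\fg_E\otimes K],
\]
placed in degrees $0$ and $1$, by the subcomplexes $[F^w\to F^{w+1}\otimes K]$. The graded pieces are
\[
C_w(F)=[\gr^w\xrightarrow{\ad\phi_1}\gr^{w+1}\otimes K].
\]
For an interval $I$, let $C_I(F)$ be the subquotient with pieces $C_w(F)$, $w\in I$. Its Serre dual is $C_{-1-I}(F)$. We write $\ker C_I$ and $\coker C_I$ for its cohomology sheaves. We have $\HH^0(C_I)=H^0(\ker C_I)$, and $H^1(\ker C_I)$ injects into $\HH^1(C_I)$. A nonzero map from a line bundle to $\ker C_I$ has a nonzero leading term in $\ker C_w$ for some $w\in I$.

\begin{defn}
(i) An adapted filtration $F$ is \emph{dense} if $\coker C_{\ge0}(F)$ is torsion, that is, if $[F^0,\phi]=F^1$ over $\kappa$. Equivalently, $\ker C_{\le-1}(F)=0$.

\noindent
(ii) A filtration $F'$ is a \emph{perturbation} of $F$ if $F^0=F'^{\,-a}$ and $F^1=F'^{\,1-a}$ for some $a\in(0,1)$.
\end{defn}

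If $\xi'$ is close to $\xi$, then $F_{\xi'}$ is a perturbation of $F_\xi$. If $F_{\xi'}$ is a perturbation of $F$, then so is $F_{\xi''}$ for $\xi''$ close to $\xi'$. To see this, increase $a$ slightly so that neither $-a$ nor $1-a$ is a weight of $\xi'$. For an adapted perturbation $F'$ of $F$ we have an exact sequence
\begin{equation}
\label{E:wall}
0\to C_{\ge0}(F')\to C_{\ge0}(F)\to D\to0,\qquad D=C_{[-a,0)}(F').
\end{equation}

The following will be proved in \S5.

\begin{theo}
\label{T:path}
Every nilpotent Higgs bundle has adapted filtrations $F_t$, $t\ge0$, with the following properties.

\noindent
{\rm(i)} $F_0$ is dense.

\noindent
{\rm(ii)} For each $t_0$ and all $t$ close to $t_0$, $F_t$ is a perturbation of $F_{t_0}$.

\noindent
{\rm(iii)} For $w<0$, the sheaf $\ker C_w(F_t)$ contains no line bundle of degree $\ge0$.

\noindent
{\rm(iv)} There are rational cocharacters $\nu,\zeta$ of one torus such that $F_t=F_{t\nu+\zeta}$ for all large $t$. The Harder--Narasimhan reduction is $F^0_\nu$.

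\noindent
{\rm(v)} If $(E,\phi)$ is semistable, then $\nu=0$ and $F_\zeta$ has the largest degree among adapted filtrations. For every adapted filtration of this degree, $(\gr E,\phi_1)$ is semistable.
\end{theo}

\subsection{Deformations of the generic point}

For the rest of this section $(E,\phi)$ is the generic point of $Z$. The tangent space to the stack of Higgs bundles at this point is $\HH^1(C)$. Let $T_Z\subseteq\HH^1(C)$ be the tangent space to $Z$.

An adapted filtration $F$ is modelled on a real grading of $\fg$. Let $\cS$ be the stack of pairs consisting of a torsor under the corresponding parabolic subgroup and a section of the associated bundle $\fg_{\ge1}\otimes K$. It is locally of finite type over $\C$ and maps to $\N$. The filtration $F$ defines a point $s\in\cS(\Omega)$. The tangent space at $s$ is $\HH^1(C_{\ge0}(F))$, and the obstructions lie in $\HH^2(C_{\ge0}(F))$, see \cite{BR}. Let $\cS'$ be the reduced closure of $s$, and let $T_s\subseteq\HH^1(C_{\ge0}(F))$ be its tangent space at $s$.

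\begin{lem}
\label{L:generic}
The space $T_s$ maps onto $T_Z$. If $\HH^2(C_{\ge0}(F))=0$, then the image of $\HH^1(C_{\ge0}(F))$ in $\HH^1(C)$ equals $T_Z$.
\end{lem}

\begin{proof}
The morphism $\cS'\to Z$ is a dominant morphism of integral stacks in characteristic zero. It is therefore smooth at the generic point $s$, which gives the first claim.

If the obstruction space vanishes, then $\cS$ is smooth at $s$. The image in $\N$ of a smooth irreducible neighbourhood of $s$ is irreducible and contains the generic point of $Z$. Since $Z$ is a component, the neighbourhood maps to $Z$. So the image of its tangent space lies in $T_Z$.
\end{proof}

\begin{cor}
\label{C:constant}
For every $t$, the inclusion $C_{\ge0}(F_t)\subseteq C$ induces isomorphisms
\[
\HH^0(C_{\ge0}(F_t))\cong\HH^0(C),\qquad \HH^1(C_{\ge0}(F_t))\cong T_Z.
\]
Moreover $\HH^2(C_{\ge0}(F_t))=0$.
\end{cor}

\begin{proof}
By Theorem \ref{T:path}(iii) we have $\HH^0(C_{<0})=\HH^0(C_{\le-1})=0$. The first vanishing makes the map bijective on $\HH^0$ and injective on $\HH^1$. The second is dual to $\HH^2(C_{\ge0})=0$. Now apply Lemma \ref{L:generic}.
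\end{proof}

\subsection{Crossing the walls}

\begin{pro}
\label{P:dense}
At the generic point of $Z$, the filtration $F_t$ is dense for every $t\ge0$.
\end{pro}

\begin{proof}
Let $F=F_{t_0}$ and $F'=F_t$ with $t$ close to $t_0$, and consider (\ref{E:wall}). By Corollary \ref{C:constant} its first map is an isomorphism on hypercohomology. Hence $\HH^*(D)=0$, and the vector bundle $\ker D$ has no cohomology. If it were nonzero, it would contain a line bundle of degree $\ge0$ by (C). This contradicts Theorem \ref{T:path}(iii), as the weights of $D$ are negative. So $\ker D=0$.

The dual of $D$ is $C_{(-1,a-1]}(F')$. It also has negative weights and no hypercohomology, so its kernel vanishes too. The differential of $D$ is thus generically bijective. By (\ref{E:wall}), $F'$ is dense if and only if $F$ is.

The set of $t$ for which $F_t$ is dense is therefore open and closed. It contains $0$.
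\end{proof}

\subsection{The Proof of the Main Theorems}

Two more statements are needed.

\begin{pro}
\label{P:ray}
Let $g\ge2$ and suppose that the generic point of $Z$ is semistable. Let $F_\lambda$ be a filtration of degree zero with $\phi\in H^0(F_\lambda^0\otimes K)$. Take $\lambda$ and $\zeta$ in a common torus. Then $F_{\zeta+t\lambda}$ is adapted and dense for all $t\ge0$.
\end{pro}

\begin{proof}
See \S6.
\end{proof}

\begin{pro}
\label{P:degree}
Let $G$ be reductive and let $Z$ have invariants $(e,\Gamma,d)$. The reductions of its generic point that induce $\phi$ correspond bijectively to the $\fq\in I(e)$ fixed by $\Gamma$. The reduction corresponding to $\fq$ is a reduction to $Q$ of degree
\[
d(\omega_\fq)-(g-1)\tr(\ad h|_\fu).
\]
\end{pro}

\begin{proof}
See \S7.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:hn}]
(i) For large $t$ we have $F^0_{t\nu+\zeta}\subseteq F_\nu^0$ and $F_\nu^{>0}\subseteq F^1_{t\nu+\zeta}$. By Proposition \ref{P:dense}, over $\kappa$,
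\[
F_\nu^{>0}\subseteq F_t^1=[F_t^0,\phi]\subseteq[F_\nu^0,\phi].
\]
So $F_\nu^0$ induces $\phi$.

(ii) Write the reduction as $F^0_\lambda$. A maximal parabolic has character group of rank one, so $\deg F_\lambda$ is a positive multiple of $\deg\fu_E=0$. Now repeat the argument of (i) with $\lambda$ in place of $\nu$, using Proposition \ref{P:ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:main}]
The inequalities are necessary by Proposition \ref{P:degree}. Suppose that the generic point is not semistable. Its Harder--Narasimhan reduction is then proper, and it induces $\phi$. A maximal parabolic containing it has a smaller nilradical, so it also induces $\phi$. This maximal reduction has positive degree by (A). Hence one of the inequalities fails.

If $g\ge2$ and the generic point is semistable but not stable, then Theorem \ref{MT:hn}(ii) shows that one of the inequalities is an equality.
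\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:limit}]
Take the filtration $F_\zeta$ of Theorem \ref{T:path}(v). It is dense by Proposition \ref{P:dense}, which gives (i), and its associated graded bundle is semistable. Choose $m>0$ with $m\zeta$ integral. Conjugation by $(m\zeta)(s)$ gives a family over the affine line with fibre $(E,s^{-m}\phi)$ at $s\ne0$ and fibre $(\gr E,\phi_1)$ at $s=0$.
\end{proof}

\section{The path of optimal filtrations}

Here $(E,\phi)$ is any nilpotent Higgs bundle.

\subsection{The degree of a filtration}

\begin{lem}
\label{L:concave}
For a fixed torus, the function $\xi\mapsto\deg F_\xi$ is concave and positively homogeneous.
\end{lem}

\begin{proof}
Choose a basis $b_1,\ldots,b_n$ of weight vectors of the generic fibre of $\fg_E$, with weights $w_i(\xi)$. An ordering of the basis gives a full flag of subbundles. Let $d_i$ be the degree of the quotient line bundle belonging to $b_i$, so that $\sum d_i=0$.

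The subbundle spanned by $\{b_i:i\in J\}$ has degree at most $\sum_{i\in J}d_i$, since its graded pieces inject into these line bundles. Equality holds if $J$ is an initial segment. Therefore
\[
\deg F_\xi=\int_\R\deg F_\xi^w\,dw\le\sum_iw_i(\xi)d_i,
\]
with equality if the basis is ordered by decreasing weight. So $\deg F_\xi$ is the minimum of finitely many linear forms.
\end{proof}

Let $F=F_\xi$. A filtration $\Lambda$ of $\gr E$ is \emph{graded} if it is given by a real cocharacter $\lambda$ of a split maximal torus of the Levi quotient of $F^0$ over $\kappa$. We lift this torus to the parabolic subgroup and regard both $\xi$ and $\lambda$ as cocharacters of the lift.

\begin{lem}
\label{L:vary}
For small $\epsilon>0$ we have
\[
\deg F_{\xi+\epsilon\lambda}=\deg F+\epsilon\deg\Lambda.
\]
Suppose that $\phi$ lies in $F^c\otimes K$ and that its image $\phi_c$ in $\gr^c\otimes K$ lies in $\Lambda^0\otimes K$. Then $\phi$ lies in $F^c_{\xi+\epsilon\lambda}\otimes K$.
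\end{lem}

\begin{proof}
For small $\epsilon$ the weights of $\xi+\epsilon\lambda$ are ordered lexicographically. So $F_{\xi+\epsilon\lambda}$ is the refinement of $F$ that induces $\Lambda$ on each $\gr^w$, and the piece $\gr_\Lambda^j\gr^w$ has weight $w+\epsilon j$. Both claims follow.
\end{proof}

\begin{lem}
\label{L:jm}
Let $F=F_\xi$ be adapted and let $w<0$. Let $N$ be a line bundle and $v:N\to\ker C_w(F)$ a nonzero map. Then there is a graded filtration $\Lambda$, with integral cocharacter $\lambda$, such that:

\noindent
{\rm(i)} $\phi_1$ lies in $\Lambda^0\otimes K$, and $(\xi,\lambda)<0$;

\noindent
{\rm(ii)} for some $m>0$ there is a nonzero map $N^m\to\bigotimes_j(\det\gr_\Lambda^j)^j$. In particular $\deg\Lambda\ge m\deg N$.
\end{lem}

\begin{proof}
Over $\kappa$, the vector $v$ has nonzero weight and so is nilpotent. The graded Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(v,\lambda,v^-)$ of weights $w,0,-w$. Its middle element is a cocharacter of the Levi quotient, and we let $\Lambda$ be its filtration. The centraliser of $v$ lies in $\Lambda^0$, and hence so does $\phi_1$. By invariance of the Killing form,
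\[
(\xi,\lambda)=w(v,v^-),\qquad(\lambda,\lambda)=2(v,v^-).
\]
Thus $(\xi,\lambda)=w(\lambda,\lambda)/2<0$.

Since $\Lambda^2$ is saturated, $v$ takes values in it everywhere. For $j>0$ the map
\[
(\ad v)^j:\gr_\Lambda^{-j}\otimes N^j\to\gr_\Lambda^j
\]
is generically bijective. The product of the $j$th powers of the determinants of these maps gives (ii).
\end{proof}

\subsection{The optimisation problem}

For $t\ge0$ put
\[
\Phi_t(F)=t\deg F-\tfrac12|F|^2.
\]
We will take $F_t$ to be the adapted filtration that maximises $\Phi_t$.

Let $\mathcal B$ be the set of Borel reductions $\sigma$ of $(E,\phi)$. A nilpotent element of a parabolic subalgebra over $\kappa$ lies in a Borel subalgebra of it. So every reduction of $(E,\phi)$ contains some $\sigma\in\mathcal B$. Given $\sigma$ and a dominant real coweight $\xi$ of $G$, we obtain a filtration $F(\sigma,\xi)$. Its degree is a linear form $(d_\sigma,\xi)$. Every adapted filtration arises in this way.

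Let $R(\sigma)$ be the set of roots of the smallest ideal of the Borel subalgebra in which $\phi$ takes its values. Then $F(\sigma,\xi)$ is adapted exactly when $\xi$ lies in the rational polyhedron
\[
\Pi_\sigma=\{\xi\text{ dominant}:\alpha(\xi)\ge1\text{ for all }\alpha\in R(\sigma)\}.
\]
This polyhedron contains $\rho^\vee$, the sum of the fundamental coweights.

\begin{pro}
\label{P:exist}
For each $t\ge0$ there is a unique adapted filtration $F_t$ maximising $\Phi_t$. There is a finite set $\Sigma\subseteq\mathcal B$ such that, for each $t$,
\[
F_t=F(\sigma,\xi_\sigma(t))\quad\text{for some }\sigma\in\Sigma,
\]
where $\xi_\sigma(t)$ is the point of $\Pi_\sigma$ nearest to $td_\sigma$.
\end{pro}

\begin{proof}
The values of $(d_\sigma,\ )$ on the fundamental coweights are integers. They are bounded above independently of $\sigma$, because the degrees of subbundles of $\fg_E$ are bounded above. By Dickson's lemma, a subset of $\Z^r$ that is bounded above has finitely many maximal elements, and each of its elements is dominated by one of them.

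Apply this for each of the finitely many values of $R(\sigma)$. We get a finite set $\Sigma$ such that for every $\sigma'\in\mathcal B$ there is $\sigma\in\Sigma$ with $\Pi_\sigma=\Pi_{\sigma'}$ and $(d_\sigma,\xi)\ge(d_{\sigma'},\xi)$ for all dominant $\xi$. On $\Pi_\sigma$ we have
\[
\Phi_t(F(\sigma,\xi))=\tfrac12|td_\sigma|^2-\tfrac12|\xi-td_\sigma|^2.
\]
So the maximum exists and is attained as stated.

Two maximisers come from a common torus. The cocharacters of this torus that give adapted filtrations form a convex set, and $\Phi_t$ is strictly concave on it by Lemma \ref{L:concave}. Hence the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}]
(i) and (iii). Write $F_t=F_\xi$, and let $N\to\ker C_w(F_t)$ be nonzero with $w<0$. Take $\Lambda$ from Lemma \ref{L:jm}. By Lemma \ref{L:vary}, $F_{\xi+\epsilon\lambda}$ is adapted for small $\epsilon>0$. The derivative of $\Phi_t$ in this direction cannot be positive, so
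\[
tm\deg N\le t\deg\Lambda\le(\xi,\lambda)<0.
\]
This forces $\deg N<0$, which is (iii). For $t=0$ it is impossible for any $N$. So $\ker C_{\le-1}(F_0)=0$, which is (i).

(ii) The maps $\xi_\sigma(t)$ are continuous and piecewise affine, with finitely many pieces and rational coefficients. Let $I_\sigma$ be the set of $t$ for which $F(\sigma,\xi_\sigma(t))$ attains the maximum. The $I_\sigma$, $\sigma\in\Sigma$, form a finite closed cover of $[0,\infty)$. Every $t$ close to $t_0$ therefore lies in some $I_\sigma$ containing $t_0$, and (ii) follows from the continuity of $\xi_\sigma$.

(iv) For large $t$ each $\Phi_t(F(\sigma,\xi_\sigma(t)))$ is a polynomial in $t$. So one $I_\sigma$ contains a half-line, on which $\xi_\sigma(t)=t\nu+\zeta$ with $\nu$ dominant. In particular $\phi$ lies in $F_\nu^0\otimes K$.

Let $F'$ be any filtration with $\phi$ in $F'^{\,0}\otimes K$, and write $F'=F(\sigma',\nu')$ with $\sigma'\in\mathcal B$. Then $F(\sigma',t\nu'+\rho^\vee)$ is adapted. Comparing the coefficients of $t^2$ in
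\[
\Phi_t(F(\sigma',t\nu'+\rho^\vee))\le\Phi_t(F(\sigma,t\nu+\zeta))
\]
gives $\Phi_1(F')\le\Phi_1(F_\nu)$. By Lemma \ref{L:vary} with $c=0$ it follows that
\[
\deg\Lambda\le(\nu,\lambda)
\]
for every $\Lambda$ that is graded with respect to $F_\nu$ and has $\phi_0$ in $\Lambda^0\otimes K$.

If $\lambda$ lies in the derived group of the Levi quotient, then $(\nu,\lambda)=0$. So the Levi Higgs bundle is semistable. If $\lambda$ is central in the Levi quotient, the inequality applies to $\pm\lambda$ and is an equality. So each character $\psi$ of the parabolic has degree $\psi(\nu)$. These are the conditions of (A). Note also that $\deg F_\nu=(\nu,\nu)$.

(v) If $(E,\phi)$ is semistable then $\nu=0$ by (iv). So $F_\zeta$ maximises $t^{-1}\Phi_t$ for all large $t$, and in the limit it maximises the degree.

Let $F_\xi$ be any adapted filtration of largest degree. Let $S$ be the smallest subtorus of which $\xi$ is a real cocharacter. It acts on $\gr E$ and multiplies $\phi_1$ by a character. By uniqueness it preserves the Harder--Narasimhan reduction of $(\gr E,\phi_1)$, so it lies in a split maximal torus of that parabolic. Hence the filtration $\Lambda$ attached to $(\gr E,\phi_1)$ by the cocharacter $\nu$ of (iv) is graded. If $(\gr E,\phi_1)$ were not semistable, then $\deg\Lambda>0$. Lemma \ref{L:vary} would give an adapted filtration of larger degree.
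\end{proof}

\section{Reductions of degree zero}

In this section $g\ge2$, and the generic point $(E,\phi)$ of $Z$ is semistable. We call an adapted filtration \emph{maximal} if its degree is as large as possible.

Let $F$ be maximal. By Theorem \ref{T:path}(v) and (B), every subsheaf of $\ker C_w(F)$ has degree $\le0$. Modulo torsion, $\coker C_w$ is $(\ker C_{-1-w})^\vee\otimes K$. Riemann--Roch therefore gives
\begin{equation}
\label{E:chi}
-\chi(C_I)\ge(g-1)(\rk\ker C_I+\rk\coker C_I)
\end{equation}
when $I$ is a point, and then for every interval $I$ by summation. Put
\[
\fa(F)=\ker C_{\le-1}(F),\qquad\delta(F)=-\tfrac12\chi(C_{(-1,0)}(F)).
\]
We have $\chi(C)=2(1-g)\dim G$ and $\chi(C_{\le-1})=\chi(C_{\ge0})$, so
\begin{equation}
\label{E:delta}
\delta(F)=\chi(C_{\ge0}(F))+(g-1)\dim G.
\end{equation}

\begin{lem}
\label{L:bounds}
For a maximal filtration $F$ we have
\[
\delta(F)\le h^0(\fa(F))\le\rk\fa(F).
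\]
If the first inequality is an equality, then $T_s=\HH^1(C_{\ge0}(F))$. If the second is, then $\fa(F)$ is a trivial bundle.
\end{lem}

\begin{proof}
By Lemma \ref{L:generic}, $h^1(C_{\ge0})\ge\dim T_s\ge\dim T_Z$. Also $h^0(C_{\ge0})\le h^0(C)$. Hence, by (D),
\[
h^1(C_{\ge0})-h^0(C_{\ge0})\ge\dim T_Z-h^0(C)=\dim Z=(g-1)\dim G.
\]
Since $h^2(C_{\ge0})=h^0(\fa)$, this gives the first inequality and its equality case.

The bundle $\fa$ contains no line bundle of positive degree, so its nonzero sections vanish nowhere. This gives the remaining claims.
\end{proof}

The next lemma is needed only in genus two.

\begin{lem}
\label{L:two}
Let $g=2$, and let $F$ be maximal with $\fa=\fa(F)$ trivial, possibly zero. Let $\psi$ be a nontrivial character of the parabolic subgroup of $F$, and let $z\in H^0(\gr^0)$ be its dual under the Killing form. If $[\phi_1,z]=0$, then the map $\HH^1(C_{\ge0}(F))\to H^1(\cO_X)$ induced by $\psi$ is nonzero.
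\end{lem}

\begin{proof}
Suppose that it is zero. Its Serre dual sends $\theta\in H^0(K)$ to the class of $z\theta$ in $\HH^1(C_{\le-1})$. For a basis $\theta_1,\theta_2$ of $H^0(K)$ we thus find sections $u_i$ of $\fg_E/F^{>-1}$ with
\[
[\phi,u_i]=z\theta_i\quad\text{in }(\fg_E/F^{>0})\otimes K.
\]
Then $u_1\theta_2-u_2\theta_1$ lies in
\[
H^0(\fa\otimes K)=H^0(\fa)\theta_1\oplus H^0(\fa)\theta_2.
\]
After changing the $u_i$ by sections of $\fa$ we may assume that it is zero. The $\theta_i$ have no common zero, so $u=u_1/\theta_1=u_2/\theta_2$ is a regular map $K\to\fg_E/F^{>-1}$. It satisfies $[\phi,u]=z$.

If the leading term of $u$ had weight $w<-1$, it would be a nonzero map $K\to\ker C_w$. This is impossible because $\deg K>0$. So $u$ takes values in $\gr^{-1}$ and $[\phi_1,u]=z$. But then
\[
(z,z)=-(u,[\phi_1,z])=0,
\]
whereas the Killing form is positive definite on real cocharacters.
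\end{proof}

Call a maximal filtration \emph{tight} if it is dense and $\delta(F)=0$.

\begin{pro}
\label{P:tight}
Let $F$ and $F'$ be maximal, with $F'$ a perturbation of $F$. Then $F$ is tight if and only if $F'$ is tight.
\end{pro}

\begin{proof}
By (\ref{E:wall}) and (\ref{E:delta}) we have $\delta(F')=\delta(F)-\chi(D)$.

Suppose that $F'$ is tight. By (\ref{E:chi}), each $C_w(F')$ with $-1<w<0$ is generically acyclic and has Euler characteristic zero. The same then holds for $D$, so $F$ is tight.

Suppose conversely that $F$ is tight, and put
\[
r=\rk\fa(F')=\rk\coker C_{\ge0}(F').
\]
By (\ref{E:wall}) we have $r\le\rk\ker D$. So (\ref{E:chi}) and Lemma \ref{L:bounds} give
\begin{equation}
\label{E:chain}
(g-1)r\le-\chi(D)=\delta(F')\le h^0(\fa(F'))\le r.
\end{equation}
It is enough to show that $r=0$. For $g\ge3$ this is immediate.

Let $g=2$. Then (\ref{E:chain}) consists of equalities for every maximal perturbation of $F$. Assume that $r>0$, and write $F'=F_{\xi'}$. The leading term of a nonzero section of $\fa(F')$ is a map $\cO_X\to\ker C_w(F')$ with $w\le-1$. Take $\Lambda$ and $\lambda$ from Lemma \ref{L:jm}, and put $F''=F_{\xi'+\epsilon\lambda}$ for small $\epsilon>0$. This is an adapted perturbation of $F$. Since $\deg\Lambda\ge0$, Lemma \ref{L:vary} shows that $\deg\Lambda=0$ and that $F''$ is maximal. By Lemma \ref{L:bounds}, applied to $F''$, the bundle $\fa(F'')$ is trivial and $T_s=\HH^1(C_{\ge0}(F''))$.

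For small $\epsilon$, every root taking the value $0$ or $1$ on $\xi'+\epsilon\lambda$ vanishes on $\lambda$. So $\psi=\sum_\alpha\alpha(\lambda)\alpha$ is a character of the parabolic subgroup of $F''$. Its dual $z=\lambda$ commutes with the graded Higgs field of $F''$.

The line bundle of $\psi$ is $\bigotimes_j(\det\gr^j_\Lambda)^j$. It has degree zero, and it has a nonzero section by Lemma \ref{L:jm}(ii). Hence it is trivial. The morphism $\cS\to\Pic(X)$ defined by $\psi$ thus sends $s$, and with it the reduced closure $\cS'$, to the origin. Its differential therefore vanishes on $T_s=\HH^1(C_{\ge0}(F''))$. This contradicts Lemma \ref{L:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ray}]
Every root occurring in $\phi$ is $\ge1$ on $\zeta$ and $\ge0$ on $\lambda$. So $F_{\zeta+t\lambda}$ is adapted. By Lemma \ref{L:concave},
\[
\deg F_{\zeta+t\lambda}\ge\deg F_\zeta+t\deg F_\lambda=\deg F_\zeta,
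\]
so it is maximal. By Proposition \ref{P:tight}, the set of $t$ for which it is tight is open and closed.

It remains to see that $F_\zeta$ is tight. It is dense by Proposition \ref{P:dense}. Corollary \ref{C:constant} gives $\chi(C_{\ge0}(F_\zeta))=-\dim Z$, so $\delta(F_\zeta)=0$ by (\ref{E:delta}) and (D).
\end{proof}

\section{The Degree Formula and Applications}

We return to a reductive group $G$ and to the notation of \S3. Let $(E,\phi)$ be the generic point of $Z$ and $E_P$ its Jacobson--Morozov reduction. The group $\tilde P=P\times\gm$ acts on $Y$ by $(p,s)\cdot y=s^2p\cdot y$. The field $\phi$ is a section of the bundle with fibre $Y$ associated with the $\tilde P$-torsor $(E_P,K^{1/2})$.

\begin{lem}
\label{L:avoid}
The section $\phi$ avoids every $\tilde P$-stable closed subset $Y'\subset Y$ of codimension at least two. In particular the map $X\to[V/L]$ lifts to $[V_\Gamma/L]$.
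\end{lem}

\begin{proof}
Let $\cS$ be the stack of $P$-torsors together with a section of the associated bundle $Y\otimes K$ that lies generically in $P\cdot e$. Its deformation complex is $C'=[\fp_{E_P}\to Y_{E_P}\otimes K]$, which has torsion cokernel. Hence $\HH^2(C'(-x))=0$ for every $x\in X$. So the evaluation map $\cS\to[Y/P]$ at $x$ is smooth.

The condition $\phi(x)\in Y'$ thus has codimension at least two in $\cS$ for each $x$. As $x$ varies over the proper curve $X$, these loci sweep out a closed substack of positive codimension.

The map $\cS\to\N$ is injective on points, by uniqueness of the Jacobson--Morozov filtration. The point of $\cS$ over the generic point of $Z$ therefore has no proper generisation, and so it lies outside this substack.

For the last claim, the chosen lift over $\kappa$ extends to a map from $X$ to the quotient by $L$ of the normalisation, because the normalisation is finite over $V$. Its singular locus has codimension at least two, so it is avoided.
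\end{proof}

\begin{proof}[Proof of Proposition \ref{P:degree}]
The stabiliser of $e$ in $\tilde P$ is the semidirect product of $G_e$ with
\[
S=\{(h(s)^{-1},s):s\in\gm\}.
\]
By Lemma \ref{L:finite} it acts on $I(e)$ through $A$. The subalgebras inducing $\phi$ over an algebraic closure of $\kappa$ thus form the twist of $I(e)$ by the $A$-torsor of \S3. Those defined over $\kappa$ correspond to the fixed points of $\Gamma$.

Fix such a $\fq$. The rational map $Y_\Gamma\dashrightarrow G/Q$ is $\tilde P$-equivariant, where the factor $\gm$ acts trivially on $G/Q$. So the pullback of $\det\fu$ is a class in $\Pic^{\tilde P}(Y_\Gamma)$. The homomorphism $(p,s)\mapsto(\bar p\,h(s),s)$ identifies this group with $\Pic^L(V_\Gamma)\oplus\Z$, the second coordinate being the weight of $S$ on the fibre at $e$. Our class is therefore
\[
(\omega_\fq,\ -\tr(\ad h|_\fu)).
\]
By Lemma \ref{L:avoid}, the lift of $\phi$ to $Y_\Gamma$ stays in the domain of the rational map. Its composite with that map is the reduction corresponding to $\fq$. Hence $\det\fu_E$ is the pullback to $X$ of the class above. The formula follows, as $\deg K^{1/2}=g-1$.
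\end{proof}

We finish by writing out the inequalities in some cases.

\smallskip\noindent
\emph{The group ${\rm GL}_n$.} Here $A$ is trivial. By Lemma \ref{L:finite}, a maximal $\fq\in I(e)$ is the stabiliser of a subspace invariant under $\fg_e$. Such a subspace is a sum of spaces $\ker e^i\cap{\rm im}\,e^j$. We recover Bozec's result that these are the only subbundles that need to be tested.

\smallskip\noindent
\emph{Regular type.} The set $I(e)$ consists of the standard parabolics, and $\omega_\fq=\det\fu$. Let $n_j=d(\alpha_j)$ be the number of zeros of the component of $\phi$ along the simple root $\alpha_j$. Write the fundamental weights as $\varpi_i=\sum_jc_{ij}\alpha_j$. The inequalities are
\[
\sum_jc_{ij}(n_j-2g+2)\le0\quad\text{for all }i.
\]

\smallskip\noindent
\emph{The group $G_2$.} Let $\alpha$ be the short simple root and $\beta$ the long one. For the subregular orbit $G_2(a_1)$ we have $L={\rm GL}_2$, and $V$ is the space of binary cubics. The generic point of a component of this type gives a cubic form on $X$. Let $n$ be the number of zeros of its discriminant. For each linear factor $\ell$ of the cubic over $\kappa$, let $m_\ell$ be the number of zeros of the discriminant of the residual quadratic form. Zeros are counted with multiplicity.

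\begin{cor}
Let $G=G_2$. All components of type $0$, $A_1$ and $\tilde A_1$ are semistable. A component of type $G_2(a_1)$ is semistable if and only if
\[
n\le8(g-1)\quad\text{and}\quad m_\ell\le4(g-1)\text{ for all }\ell.
\]
A component of regular type is semistable if and only if
\[
2n_\alpha+n_\beta\le6(g-1)\quad\text{and}\quad3n_\alpha+2n_\beta\le10(g-1).
\]
For $g\ge2$ the same statements hold for stability, with strict inequalities.
\end{cor}

\begin{proof}
The first three orbits are rigid, and the regular one was treated above. The subregular orbit is induced exactly from the zero orbits of the two maximal Levi subgroups.

One of the inducing parabolics is $P$. Put $\gamma=3\alpha+2\beta$. The nilradical of $\fp$ has determinant $3\gamma$. The discriminant of the cubic has degree $4$ and weight $2\gamma$. Writing $\deg\gamma$ for the degree of the associated line bundle, we get $n=2\deg\gamma+8(g-1)$.

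The inducing parabolics of the other type correspond to the linear factors $\ell$. Such a factor refines $E_P$ to a Borel reduction in which the $\beta$-component of $\phi$ vanishes. The nilradical in question has determinant $5(2\alpha+\beta)$. The discriminant of the residual quadratic has degree $2$ and weight $2(2\alpha+\beta)$. So $m_\ell=2\deg(2\alpha+\beta)+4(g-1)$.

Now apply Theorem \ref{MT:main} and Proposition \ref{P:degree}.
\end{proof}

\begin{rem}
For the orbits $F_4(a_3)$ and $E_8(a_7)$, the spaces $V$ are $\C^2\otimes{\rm Sym}^2\C^3$ and $\C^4\otimes\wedge^2\C^5$. Their discriminants have degrees $12$ and $40$. The groups $H$ are $S_4$ and $S_5$, and they act irreducibly on the standard representations of both simple factors of $L$, see \cite{WY}.

Every $\fq\in I(e)$ contains $h$, so $Q\cap L$ is parabolic in $L$. If $\fq$ is fixed by $A$, irreducibility forces $L\subseteq Q$, and then $Q$ is $P$ or $G$. A component of one of these types with $\Gamma=A$ is therefore semistable exactly when its discriminant has at most $24(g-1)$, respectively $80(g-1)$, zeros.
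\end{rem}

\begin{thebibliography}{BGGH}

\bibitem[AB]{AB} B. Anchouche and I. Biswas, \emph{Einstein--Hermitian connections on polystable principal bundles over a compact K\"ahler manifold}, Amer. J. Math. 123 (2001), 207--228.

\bibitem[Be]{Be} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995), 281--305.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BR]{BR} I. Biswas and S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. 49 (1994), 219--231.

\bibitem[Bo]{Bo} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, with an appendix by A. Mellit, arXiv:1712.07362.

\bibitem[BGGH]{BGGH} S. Bradlow, O. Garc\'ia-Prada, P. Gothen and J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to ${\rm U}(p,q)$-Higgs bundles}, in Geometry and Physics, Vol. II, Oxford Univ. Press, 2018.

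\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Co]{Co} C. Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, Confluentes Math. 10 (2018).

\bibitem[DP]{DP} A. Dey and R. Parthasarathi, \emph{On Harder--Narasimhan reductions for Higgs principal bundles}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005), 127--146.

\bibitem[FR]{FR} J. F{\ae}rgeman and S. Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001), 511--519.

\bibitem[GSW]{GSW} E. Gonz\'alez, P. Solis and C. Woodward, \emph{Properness for scaled gauged maps}, arXiv:1606.01383.

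\bibitem[HLH]{HLH} D. Halpern-Leistner and A. Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, arXiv:2305.09632.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[La]{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.

\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979), 41--52.

\bibitem[MS]{MS} S. Mukai and F. Sakai, \emph{Maximal subbundles of vector bundles on a curve}, Manuscripta Math. 52 (1985), 251--256.

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem[Se]{Se} N. Seroux, \emph{Counting irreducible components of the semistable global nilpotent cone}, arXiv:2610.26085.

\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

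\bibitem[WY]{WY} D. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. 110 (1992), 283--314.

\end{thebibliography}

\end{document}
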